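# A short proof of the Chuzhoy–Mahabadi–Tan theorem on planarizing sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuzhoy, Mahabadi and Tan proved that a planarizing edge set of a low-degree graph can be efficiently enlarged to a small set that contains every crossed edge of some near-optimal drawing. We give a short, elementary proof. Beyond basic facts about plane graphs, it uses only Menger's theorem and the fundamental-cycle lemma of Lipton and Tarjan. It also gives explicit bounds that do not depend on the number of vertices.

## 1. Introduction

Let $G$ be a simple graph with $n$ vertices, maximum degree $\Delta$ and crossing number $\mathrm{cr}(G)$. A set $E'\subseteq E(G)$ is *planarizing* if $G-E'$ is planar. Write
$$k=|E'|,\qquad \kappa=k+\mathrm{cr}(G).$$

### Previous results

Given $E'$, Chuzhoy, Makarychev and Sidiropoulos [8] efficiently draw $G$ with $O(\Delta^3k\kappa)$ crossings. Chimani and Hliněný [5] improved this bound. Examples of Chuzhoy, Madan and Mahabadi (see [7, Appendix A]) show that a quadratic loss is unavoidable if one only inserts $E'$ into a plane drawing of $G-E'$. The main theorem of Chuzhoy, Mahabadi and Tan overcomes this by enlarging $E'$.

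**Theorem 1** ([7, Theorem 1.1]). *Given $G$ and a planarizing set $E'$, one can efficiently compute a planarizing set $E''\supseteq E'$ of size $O(\kappa\cdot\mathrm{poly}(\Delta\log n))$ such that $G$ has a drawing with $O(\kappa\cdot\mathrm{poly}(\Delta\log n))$ crossings in which no edge outside $E''$ is crossed.*

This theorem underlies the reduction to crossing number with rotation systems [7, 13], which is used in the subpolynomial approximation algorithm of Chuzhoy and Tan [9].

The only proof I know is the original one, which occupies Sections 3–8 and two appendices of [7]. It reduces to 3-connected graphs and maintains block decompositions with artificial edges and two types of clusters. It also uses sparsest-cut approximation [2], grid minors, routings of small squared congestion, and both the drawing algorithm and the "irregular vertex" lemma of [8].

### What is new

We prove the following without any of those tools.

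**Theorem 2.** *Given $G$ and a nonempty planarizing set $E'$, a deterministic polynomial-time algorithm computes a planarizing set $E''\supseteq E'$ with*
$$|E''|=O(\Delta\kappa\log(2k))$$
*such that $G$ has a drawing with $O(\Delta^2\kappa\log^5(2\Delta\kappa))$ crossings in which no edge outside $E''$ is crossed.*

Theorem 1 follows, since $\Delta\le n$, $\kappa\le n^4$, and the case $E'=\emptyset$ is trivial.

The proof has three steps.

1. We cut edges until the rest of the graph can be drawn uncrossed (Section 3). This is a greedy Steiner forest computation. Planar subgraphs with at most four neighbours serve as shortcuts, which removes the need for connectivity assumptions.
2. We cut further edges until every face with many cut edges is surrounded by a cylindrical grid-like structure (Sections 4 and 5).
3. In an optimal drawing, we pull the cut edges together along a random ring of this structure (Section 6). Sampling three rings and six radial paths shows that the edges arrive in almost the right cyclic order. This replaces both the irregular-vertex lemma and the squared-congestion routing.

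**Borrowed ideas.** The plan of forming well-connected clusters and routing their boundary edges to one point is from [6, 7]. Charging nested cycles to crossings is also used in [7]. Bounding a Steiner forest by disjoint balls is classical [1]. The shortcuts resemble protrusions [3]. The accounting in Section 5 adapts that of well-linked decompositions [4, 12]. The sampling is in the spirit of the probabilistic proof of the crossing lemma.

## 2. Preliminaries

Drawings are on the sphere and in general position. We allow an edge to cross itself, since such crossings can be short-cut at no cost. Logarithms are binary, and "disjoint" means vertex-disjoint. For disjoint cycles $Z,Z'$, a *$Z$–$Z'$ path* joins them and meets them only at its ends.

Components can be treated separately, so assume that $G$ is connected. Fix an optimal drawing $\varphi$ of $G$, to be used only in the analysis. Words such as "face" and "separates" refer to the algorithm's plane drawing unless $\varphi$ is mentioned.

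### Three facts about plane graphs

**(F1)** *Let $f$ be an integer function on the vertices of a connected plane graph whose values on each face differ by at most 1. If $f(u)<j<f(v)$, then some cycle on which $f\equiv j$ separates $u$ from $v$.*

To see this, colour a face black if it has a vertex with $f<j$, and white otherwise. All faces at $u$ are black and all faces at $v$ are white. The edges between black and white faces have $f=j$ at both ends. They form a subgraph with even degrees, hence an edge-disjoint union of cycles. A curve from $u$ to $v$ crosses one of these cycles an odd number of times.

**(F2)** *Let $Z,Z',Z''$ be disjoint cycles in a plane graph, with $Z'$ separating $Z$ from $Z''$. Any three or more disjoint $Z$–$Z''$ paths cut the annulus between $Z$ and $Z''$ into sectors. Each sector is traversed by a subpath of $Z'$ joining the two paths that bound it.*

Otherwise a curve in that sector could join $Z$ to $Z''$ without meeting $Z'$.

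**(F3)** (Lipton and Tarjan [11, proof of Lemma 2].) *Given a planar graph with nonnegative vertex weights and a rooted spanning tree, one can find in polynomial time two tree paths starting at the root whose removal leaves no component with more than $2/3$ of the total weight.*

### Frames

To *cut* an edge is to erase its middle, leaving a *stub* at each end. A *frame* consists of a set $F$ of cut edges and a crossing-free drawing of $G-F$ with the $2|F|$ stubs, such that the two stubs of each cut edge lie in the same face of $G-F$. Cutting another edge of a frame gives a frame.

We use the following terms.

- A *lake* is a face of $G-F$.
- A *cluster* is a component of $G-F$.
- A *hole* is a face of a cluster $C$, where $C$ is viewed as a plane graph on its own.

The stubs of a hole $h$ of $C$ are the stubs at vertices of $C$ that lie in $h$. They have a cyclic order along the boundary walk of $h$, and $r_h$ denotes their number. Each hole belongs to one lake, the one that runs along its boundary. Different holes of a cluster belong to different lakes.

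For a lake $L$, let $I_L$ be the multigraph whose vertices are the holes of $L$ and whose edges are the cut edges in $L$. Each edge joins the holes of its two stubs, so loops are allowed. A drawing of $I_L$ is *faithful* if the edge ends at each vertex $h$ appear in the cyclic order of the stubs of $h$, or in its reverse.

**Lemma 3.** *If the multigraphs $I_L$ have faithful drawings with $x$ crossings in total, then $G$ has a drawing with at most $x$ crossings in which only edges of $F$ are crossed.*

*Proof.* Treat the lakes one at a time. The complement of a lake $L$ is the disjoint union of the complements of its holes $h$. Thicken these sets to disjoint discs $D_h$. The stubs of $h$ cross the boundary of $D_h$ in their cyclic order.

In the drawing of $I_L$, replace a small disc around each vertex $h$ by $D_h$ or its mirror image, together with everything drawn in it. This joins up the stubs in $L$. Every other lake is only moved by a homeomorphism, so we can continue. ∎

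## 3. Finding a frame

**Proposition 4.** *A frame with $E'\subseteq F$ and $|F|=O(\Delta\kappa\log(2k))$ can be found in polynomial time.*

Let $H=G-E'$. While some edge of $E'$ joins two components of $H$, move it from $E'$ to $H$. This preserves planarity, and we cut these edges again at the end. So assume that $H$ is connected, and fix any plane drawing of it. The ends of the edges of $E'$ are called *terminals*.

A *piece* is a vertex set $X$ with the following properties:

- $X$ contains no terminal.
- $X$ is the vertex set of a component of $H-Y$ for some $Y\subseteq V(G)$ with $|Y|\le4$.
- $G[X]$ has a plane drawing in which all vertices with a neighbour outside $X$ lie on one face.

At most $4\Delta$ edges leave a piece. All pieces can be listed in polynomial time, because the last condition is a planarity test on $G[X]$ with one added vertex.

**Lemma 5.** *Let $\mathcal Z$ be a family of disjoint cycles of $H$, each separating the two ends of some edge of $E'$. If no piece meets two of the cycles, then $|\mathcal Z|=O(\kappa)$.*

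*Proof.* The cycles cut the sphere into regions. These are the nodes of a tree whose edges are the cycles. Mark a region if its closure contains a terminal or an end of an edge crossed in $\varphi$. Each vertex marks at most two regions, so $O(\kappa)$ regions are marked. Every leaf contains a terminal and is therefore marked. Hence the tree is a union of $O(\kappa)$ paths whose inner nodes are unmarked and have degree 2. We show that each such path has at most seven edges.

Suppose that $Z_1,\dots,Z_8$ are consecutive cycles on such a path. The closed annulus $A$ between $Z_1$ and $Z_8$ contains no terminal, and every edge with an end in $A$ is uncrossed in $\varphi$. Some edge of $E'$ has its ends separated by $Z_1$, and hence on opposite sides of $A$. Since $H$ is connected, this edge extends to a $Z_1$–$Z_8$ path $J$ in $G$ with no inner vertex in $A$.

We claim that $H$ does not contain three disjoint $Z_1$–$Z_3$ paths. If it did, (F2) would link them pairwise along $Z_2$. Also, $Z_1$ is linked to $Z_3$ through $J$, $Z_8$ and a $Z_8$–$Z_3$ path in $H$. This gives a $K_5$ minor on $Z_1$, $Z_3$ and the interiors of the three paths. In $\varphi$, the only crossings of this subgraph are those of $J$ with itself. Short-cutting them gives a plane drawing, which is impossible.

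By Menger's theorem, there is a minimal set $Y$ meeting all $Z_1$–$Z_3$ paths in $H$, with $|Y|\le2$. Choose $Y'$ in the same way for $Z_8$ and $Z_6$. Let $X$ be the vertex set of the component of $H-(Y\cup Y')$ containing $Z_4$. It contains $Z_5$, because $H$ has a $Z_4$–$Z_5$ path, which lies between these two cycles. It avoids $Z_1$ and $Z_8$, so it lies in $A$ and contains no terminal.

By minimality, each vertex of $Y$ is joined to $Z_1$ by a path with no other vertex of $Y\cup Y'$. Such a path avoids $X$. The same holds for $Y'$ and $Z_8$. Together with $Z_1$, $J$ and $Z_8$, these paths form a connected subgraph of $G-X$ that contains every neighbour of $X$.

All edges at $X$ are uncrossed in $\varphi$. So this subgraph, and with it every edge leaving $X$, is drawn in a single face of the plane graph $\varphi(G[X])$. Thus $X$ is a piece that meets both $Z_4$ and $Z_5$, a contradiction. ∎

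*Proof of Proposition 4.* Define a graph $R$ on $V(G)$ by joining two vertices if they lie on a common face of $H$ or in a common piece.

We grow a subgraph $S$ of $R$, starting with no edges. Call a terminal *active* if some edge of $E'$ joins it to a different component of $S$. While active terminals exist, add to $S$ a shortest path of $R$ among those that join two active terminals in different components of $S$.

Consider one iteration. Let $\ell$ be the length of the added path, and let $a\le2k$ be the number of components of $S$ containing active terminals. Pick one active terminal $u$ in each of these components. The picked terminals are at pairwise distance at least $\ell$ in $R$. Each is also at distance at least $\ell$ from one of its $E'$-neighbours.

Apply (F1) to $f=\mathrm{dist}_R(u,\cdot)$. For every even $j$ with $2\le j\le\ell/2-1$, it gives a cycle of $H$ at distance $j$ from $u$ that separates $u$ from that neighbour. Over all picked $u$ and all $j$, these cycles are at pairwise distance at least 2 in $R$. So they are disjoint, and no piece meets two of them. Lemma 5 gives $a(\ell/4-2)\le O(\kappa)$, and therefore $\ell=O(\kappa/a)$. Since $a$ decreases in every iteration, at the end
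$$|E(S)|=O(\kappa\log(2k)).$$

For each edge of $S$ whose ends share no face of $H$, select a piece containing both ends. Draw the stubs of $E'$ arbitrarily. Cut all edges at the non-isolated vertices of $S$ and at the vertices of the selected pieces. The two ends of each edge of $S$ are now isolated vertices in a common face. The same therefore holds for each edge of $E'$, so we have a frame.

Finally, we restore the selected pieces $X$ one at a time. First cut any edges at $X$ that were restored with an earlier piece. Since $G[X]$ is connected, the vertices of $X$ and both stubs of every edge leaving $X$ now lie in one lake. Erase $X$ and its stubs. Put into that lake the drawing of $G[X]$ from the definition of a piece, with the stubs of the leaving edges in its outer face. The result is a frame in which the edges of $G[X]$ are not cut.

At the end, every cut edge belongs to $E'$, is incident with a non-isolated vertex of $S$, or leaves a selected piece. There are at most $k+6\Delta|E(S)|$ such edges. ∎

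## 4. Webs and splitters

Let $M_0\ge2$ be the number of stubs in the frame from Proposition 4, and put
$$q=\lceil48\Delta\log^2(16M_0)\rceil .$$

The following definitions apply to any frame. A hole $h$ is *large* if $r_h\ge3q$, and *small* otherwise. Let $h$ be a large hole of a cluster $C$, and write $r=r_h$ and $m=m_h=\lfloor r/q\rfloor$. Divide its stubs into $m$ *groups* of consecutive stubs, each of size between $q$ and $2q$. Number the groups in cyclic order.

The *radial graph* of $C$ is its vertex–face incidence graph. A vertex has *depth* $d$ if its distance from $h$ in the radial graph is $2d+1$. Thus the vertices of depth 0 are those on the boundary of $h$, and depths on a common face differ by at most 1. The *collar* $W_h$ is the subgraph of $C$ induced by the vertices of depth at most $2m$.

A *web* for $h$ consists of:

- *rings* $Z_1,\dots,Z_m$, which are cycles that all separate $h$ from one common vertex, with $Z_j$ consisting of vertices of depth $j$;
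- *columns* $P_1,\dots,P_m$, which are disjoint paths in $W_h$, with $P_i$ running from the vertex of a stub in group $i$ to $Z_m$.

Every vertex of depth less than $j$ is joined to $h$ by a radial path avoiding $Z_j$. So the rings are nested in the order $Z_1,\dots,Z_m$, and every column meets every ring.

A *splitter* for $h$ is a set $X\subseteq V(C)$ with $1\le|X|\le4m$ such that each component of $C-X$ carries at most $r-q|X|/12$ stubs of $h$.

**Lemma 6.** *For every large hole, one can find a web or a splitter in polynomial time.*

*Proof.* Call a connected subgraph of $C$ *heavy* if it carries more than $2r/3$ stubs of $h$. Call a vertex *deep* if its depth exceeds $m$.

The union of $C$ and its radial graph is planar. Apply (F3) to this union, with a breadth-first tree of the radial graph rooted at $h$, and with each vertex weighted by its number of stubs of $h$. We obtain two paths $B,B'$ such that every heavy subgraph meets $B\cup B'$. Each of the two paths has at most one vertex of each depth.

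Suppose that $B$ has a deep vertex. By (F1), there are rings $Z_1,\dots,Z_m$ separating that vertex from $h$. All deep vertices of $B$ then lie beyond $Z_m$, because $B$ connects them without visiting depth $m$.

Add to $W_h$ one source for each group, adjacent to the vertices that carry the group's stubs. If there are $m$ disjoint paths from the sources to $Z_m$, we have a web. Otherwise, Menger's theorem gives a separator with fewer than $m$ vertices. Let $X$ be its part in $C$. More than $|X|$ sources lie outside the separator. Call their groups *blocked*. No path in $W_h-X$ leads from a blocked group to $Z_m$.

There is no such path in $C-X$ either. To see this, choose a depth $j\in\{m+1,\dots,2m\}$ that contains no vertex of $X$. Let $C_j$ be the subgraph of $C$ induced by the vertices of depth at most $j$. It is connected, because a vertex of depth $i\ge1$ reaches depth $i-1$ along the boundary of a face whose depths are at most $i$. At a vertex of depth less than $j$, all faces of $C$ are also faces of $C_j$. Hence any face of $C_j$ that contains a deeper vertex has a connected boundary lying entirely at depth $j$. Each excursion of a path outside $C_j$ can be rerouted along such a boundary, which lies in $W_h-X$.

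In particular $X\ne\emptyset$, since $C$ is connected. If $X$ is a splitter, we are done. Otherwise, some component $D$ of $C-X$ misses fewer than $q|X|/12$ stubs of $h$. Then $D$ is heavy and carries a stub of a blocked group. So $D$ avoids $Z_m$, and hence avoids the deep vertices of $B$.

If $B$ has no deep vertex, put $X=\emptyset$ and $D=C$. Treat $B'$ in the same way. Unless we have already finished, this gives $X'$ and $D'$.

Let $X^*$ consist of $X$, $X'$ and the vertices of depth at most $m$ on $B\cup B'$. Then
$$|X^*|\le2(m-1)+2(m+1)=4m .$$
Any two heavy subgraphs intersect, so a heavy component of $C-X^*$ would lie in both $D$ and $D'$. It would then avoid $B\cup B'$, which is impossible. Thus $X^*\neq\emptyset$, and every component of $C-X^*$ carries at most $2r/3\le r-q|X^*|/12$ stubs. So $X^*$ is a splitter. ∎

## 5. Refining the frame

**Proposition 7.** *By cutting further edges, one can obtain in polynomial time a frame with at most $2M_0$ stubs such that:*

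1. *every large hole has a web;*
2. *distinct large holes $h,h'$ with $m_h\le m_{h'}\le2m_h$ have disjoint collars.*

*Proof.* Repeat the following steps while either applies.

- **Split.** If Lemma 6 returns a splitter $X$ for some large hole, cut all edges at $X$.
- **Merge.** If $h,h'$ violate property 2, they are holes of one cluster. They are joined by a radial path through at most $2m_h+2m_{h'}+1\le7m_h$ vertices of that cluster. Cut all edges at these vertices.

For the analysis, cut the edges one at a time and charge stubs as follows.

- If the edge lies on a cycle of its cluster, then two holes merge, and so do their two lakes. Charge every stub of the lake with fewer stubs.
- If the edge is a bridge, then the lakes are unchanged and one hole divides into two. Charge every stub of the part with fewer stubs.

Ties are broken arbitrarily. The two new stubs are added after the charging.

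*Every step makes at least $q/(12\Delta)$ charges per edge cut.* A merge step cuts at most $7\Delta m_h$ edges. It unites two distinct lakes with at least $qm_h$ stubs each, so it makes at least $qm_h$ charges.

A split step cuts at most $\Delta|X|$ edges. Afterwards, no cluster carries more than $r_h-q|X|/12$ of the old stubs of $h$. This includes the isolated vertices of $X$, which carry at most $\Delta\le2r_h/3$ stubs each. The old stubs of $h$ that were not charged in this step still share a hole. So at least $q|X|/12$ of them were charged.

Every step makes a charge and therefore cuts an edge. Hence there are at most $|E(G)|$ steps.

*When there are $M$ stubs, at most $M\lambda^2$ charges have been made, where $\lambda=\log(4M)$.* A charge of the first kind at least doubles the number of stubs in the charged stub's lake, and lakes never lose stubs. So there are at most $M\log M$ charges of this kind.

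For the second kind, put $g(x)=x\log x$, with $g(0)=0$, and consider the potential $\Phi=\sum_h g(r_h)\ge0$. For integers $0\le a\le b$ with $a+b\le M$,
$$a\le g(a+b)-g(a)-g(b)\le a\lambda .$$
So dividing a hole lowers $\Phi$ by at least the number of charges made. Merging two holes raises $\Phi$ by at most $\lambda$ times the number of charges made, since a hole has no more stubs than its lake. Creating a stub, including an initial one, raises $\Phi$ by at most $\lambda$. Hence there are at most $(M+M\log M)\lambda$ charges of the second kind. The two kinds together number at most $M\lambda^2$.

Combining the two estimates gives
$$M-M_0\le\frac{24\Delta}{q}\,M\log^2(4M)$$
after every step. If $M\le4M_0$, the right side is at most $M/2$, so in fact $M\le2M_0$. A single step adds at most $14\Delta M/q\le M$ stubs, so it at most doubles $M$. By induction, $M\le2M_0$ throughout. ∎

The algorithm outputs $E''=F$, the set of cut edges of this final frame. It remains to show that its lakes have faithful drawings with few crossings.

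## 6. Drawing the lakes

For a connected subgraph $T$ of $G$, regard $\varphi(T)$ as a plane graph whose self-crossings are extra vertices. To *trim* $T$ is to remove short open arcs from $\varphi(T)$ until a tree remains. The removed arcs contain no vertex and no crossing of $\varphi$.

### The order of the columns at a random ring

Fix a large hole $h$ and its web. Let $x_h$ be the number of crossings of $\varphi$ between two edges of $W_h$.

For each $c\in\{1,\dots,m\}$, let $P_i^c$ be the column $P_i$ up to its first vertex on $Z_c$. Trim $Z_c$, and let $N_c$ be a thin closed disc around the resulting tree. The final portions of the curves $\varphi(P_1^c),\dots,\varphi(P_m^c)$ enter $N_c$ in some cyclic order $\pi_c$. Let $\sigma_c$ be the least number of swaps of neighbouring elements that turn $\pi_c$ into the *natural* cyclic order $(1,\dots,m)$ or its reverse.

**Lemma 8.** *If $a<b<c$ is a uniformly random triple from $\{1,\dots,m\}$, then $\mathbb E\,\sigma_c=O(x_h)$.*

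*Proof.* Independently choose two uniformly random triples $U,U'\subseteq\{1,\dots,m\}$, and put $S=U\cup U'$. The *sample* consists of the rings $Z_a,Z_b,Z_c$ and the columns $P_i$ with $i\in S$. Call it *clean* if, in $\varphi$, no edge of one member crosses an edge of a different member.

Each edge lies in at most one ring and at most one column. Any two given members of the web are both sampled with probability $O(1/m^2)$. Hence
$$\Pr[\text{the sample is not clean}]=O(x_h/m^2).$$

We claim that for a clean sample, $\pi_c$ restricted to $S$ is the natural order or its reverse. Otherwise, some $i,j\in S$ are neighbours in the natural order on $S$ but alternate in $\pi_c$ with two other indices $i',j'\in S$.

For $s\in S$, let $Q_s$ be the part of $P_s^c$ from its last vertex on $Z_a$ to its end. These are disjoint $Z_a$–$Z_c$ paths, and in the frame they occur in the natural order. By (F2), $Z_b$ links $Q_i$ to $Q_j$ within the sector between them. This gives a path in $Q_i\cup Z_b\cup Q_j$ that joins the ends of $Q_i,Q_j$ on $Z_c$ and avoids $Z_a$, $Q_{i'}$ and $Q_{j'}$. A second path, in $Q_{i'}\cup Z_a\cup Q_{j'}$, joins the ends of $Q_{i'},Q_{j'}$ on $Z_c$.

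The two paths are disjoint. Since the sample is clean, in $\varphi$ they cross neither each other nor $Z_c$. So they give two disjoint curves outside the disc $N_c$ whose ends alternate on its boundary. This is impossible, and the claim follows.

Call a triple *positive* if $\pi_c$ orients it as the natural order does, and *negative* otherwise. Let $\varepsilon_c\le1/2$ be the fraction of triples with the rarer sign. In a clean sample, $U$ and $U'$ have the same sign. Therefore
$$\mathbb E\,\varepsilon_c\le\mathbb E\,[2\varepsilon_c(1-\varepsilon_c)]=\Pr[U,U'\text{ have different signs}]=O(x_h/m^2).$$

By averaging, some index $i$ lies in at most $\varepsilon_c\binom{m-1}2$ triples of the rarer sign. Starting at $i$, read off $\pi_c$ and the natural order, reversing the latter if the rarer sign is positive. The inversions between these two linear orders correspond exactly to those triples. Hence $\sigma_c\le\varepsilon_cm^2$. ∎

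### Contracting the holes

For a small hole $h$, let $W_h$ be its boundary subgraph. For a lake $L$, let $G_L$ be the union of the cut edges in $L$ and the graphs $W_h$ over all holes $h$ of $L$. These graphs $W_h$ are disjoint, because they lie in different clusters. Let $x_L$ be the number of crossings of $\varphi$ between two edges of $G_L$, and let $M_L$ be the number of stubs in $L$.

**Proposition 9.** *The multigraph $I_L$ has a faithful drawing with $O(q^2x_L+qM_L)$ crossings.*

*Proof.* **Forming bundles.** For each large hole $h$ of $L$, independently choose $c$ as in Lemma 8. Any given ring is chosen as $Z_c$ with probability at most $3/m_h$.

The boundary of $h$ is connected. Using its edges, extend $P_1^c,\dots,P_m^c$ to disjoint trees $T_1,\dots,T_m$ that cover all its vertices. Each $T_i$ meets $Z_c$ in a single leaf, and this leaf carries no stub of $h$. Call the stubs of $h$ carried by $T_i$ *bundle $i$*.

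Each bundle is an interval in the cyclic order of $h$. Otherwise, some path in $T_i$ between two of its stubs, closed up through $h$, would separate two stubs of other bundles. This closed curve avoids $Z_c\cup\bigcup_{j\ne i}T_j$, which is connected and carries both stubs, a contradiction.

Bundle $i$ contains a stub of group $i$. Hence the bundles occur in the natural order, and each lies within three consecutive groups. So each bundle has at most $6q$ stubs.

For a small hole, take one spanning tree of its boundary. It carries a single bundle of fewer than $3q$ stubs.

**Pulling the edges together.** In $\varphi$, keep only the cut edges of $L$, the trees just defined, and the chosen rings. Trim each tree and each ring separately. For every hole $h$, its trimmed parts, joined at their common graph vertices, form an abstract tree $\Theta_h$. Different parts may cross, but no part crosses itself. Root $\Theta_h$ at a vertex of the chosen ring, or at any vertex if $h$ is small.

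Place the vertex $h$ of $I_L$ at this root. For each stub of $h$, prolong the corresponding end of its cut edge along $\Theta_h$ to the root. Draw these prolongations side by side in a thickening of $\Theta_h$, as in the usual contraction of a drawn tree. Then erase the trees $\Theta_h$.

This gives a drawing of $I_L$. At a large hole, the bundles arrive one after another in the order $\pi_c$. Crossings occur only near crossings of $\varphi$ between edges $e,e'$ of $G_L$ that do not belong to the same trimmed part.

Put $w(e)=r_h$ if $e$ lies on the chosen ring of a hole $h$, and $w(e)=6q$ otherwise. At most $w(e)$ curves run along any portion of $e$. So the crossing of $e$ and $e'$ produces at most $w(e)w(e')$ crossings. Since $r_h\le2qm_h$, every edge satisfies
$$\mathbb E\,w(e)\le6q+\frac3{m_h}\cdot2qm_h=12q .$$

If $e$ and $e'$ do not lie in the same $W_h$, their weights are independent. If they do, we need only count the outcomes in which they are not both on the chosen ring, and then $w(e)w(e')\le6q\,(w(e)+w(e'))$. In either case the expected contribution is at most $144q^2$. So the drawing has at most $144q^2x_L$ crossings in expectation.

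**Correcting the orders.** Near each large hole's vertex, perform $\sigma_c$ swaps of neighbouring bundles to put the bundles in the natural order or its reverse. Each swap costs at most $36q^2$ crossings. Then, at every hole $h$, sort the edges within each bundle, at a total cost of at most $3qr_h$ crossings.

The drawing is now faithful. By Lemma 8 and the inequality $\sum_hx_h\le x_L$, these corrections cost $O(q^2x_L+qM_L)$ crossings in expectation. Some outcome of the random choices therefore meets the stated bound. ∎

## 7. Proof of Theorem 2

The final frame has $M\le2M_0=O(\Delta\kappa\log(2k))$ stubs. So $E''=F$ is a planarizing set of the required size, and it contains $E'$.

A cut edge lies in exactly one graph $G_L$. An uncut edge lies on the boundaries of at most two small holes. It also lies in at most $\log M$ collars, because by Proposition 7 the values $m_h$ of those holes differ pairwise by factors greater than 2. Therefore
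$$\sum_Lx_L\le(2+\log M)\,\mathrm{cr}(G).$$

By Proposition 9 and Lemma 3, $G$ has a drawing in which only edges of $E''$ are crossed and the number of crossings is
$$O\big(q^2\,\mathrm{cr}(G)\log M+qM\big)=O\big(\Delta^2\kappa\log^5(2\Delta\kappa)\big).$$
Here we used $q=O(\Delta\log^2(2\Delta\kappa))$. ∎

**Remark.** The proof also yields the reduction in [7, Theorem 1.3]. The disjoint union of the multigraphs $I_L$, with loops subdivided, is an instance of crossing number with rotation system. It has $O(|E''|)$ edges, and its optimum obeys the bound just proved. Lemma 3 converts any solution into a drawing of $G$ with no additional crossings. As in [7], one obtains the initial set $E'$ from the planarization algorithm of [10].
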